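# A short proof of the semi-narrow class group bounds for 2-Selmer ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoo and Yu bounded the 2-Selmer rank of a "nice" elliptic curve over any number field in terms of the semi-narrow class group of its cubic 2-division field. We prove their theorem in about a page, from class field theory, one short exact sequence and the norm map. We also replace their case-by-case local analysis by two short arguments that prove more: lower and upper niceness are equivalent, and an odd Tamagawa number implies niceness at every prime. Finally, we answer their question on the sharpness of their criteria at even primes.

## 1. Statements

### Notation

Let $K$ be a number field, and let $F\in\mathcal O_K[x]$ be a monic irreducible cubic with discriminant $D$. Put
$$E:\ y^2=F(x),\qquad L=K[x]/(F)=K(\theta),\qquad L_v=L\otimes_KK_v=\prod_{w\mid v}L_w .$$
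Dimensions are over $\mathbb F_2$, and valuations are normalized to have image $\mathbb Z$. For a ring $A$, write $\mathrm{Sq}(A)=A^\times/A^{\times2}$. Let $H\subset \mathrm{Sq}(L)$ and $H_v\subset\mathrm{Sq}(L_v)$ be the kernels of the norm $N$ to $\mathrm{Sq}(K)$ and $\mathrm{Sq}(K_v)$.

The Kummer map $\delta_v:E(K_v)/2E(K_v)\hookrightarrow H_v$ sends $P$ to $x(P)-\theta$ whenever $2P\ne O$. Every class contains infinitely many such points. With $W_v=\operatorname{im}\delta_v$,
$$\mathrm{Sel}_2(E/K)=\{\alpha\in H:\ \alpha_v\in W_v\text{ for all places }v\}.$$

For a number field $k$ with $r_1(k)$ real and $r_2(k)$ complex places, let $\operatorname{sgn}:k^\times\to\{\pm1\}^{r_1(k)}$ be the sign map. It is onto by weak approximation. For a subgroup $X\subset\{\pm1\}^{r_1(k)}$, put
$$C(k,X)=\{\text{fractional ideals of }k\}\,/\,\{(\alpha):\operatorname{sgn}\alpha\in X\}.$$
Thus $C_k^+=C(k,1)$ is the narrow class group.

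Let $v$ be a real place of $K$. The real places of $L$ above $v$ correspond to the real roots of $F$, which we list in increasing order. Put
$$V_v=\begin{cases}\{1\}&\text{if there is one real root},\\ \{(1,1,1),(1,-1,-1)\}&\text{if there are three,}\end{cases}\qquad V=\prod_{v\text{ real}}V_v .$$
The elements of $V_v$ are the sign patterns of $x-\theta$ for real $x$ with $F(x)>0$, so $V_v=W_v$. The *semi-narrow class group* of $L$ is $C_L^\infty=C(L,V)$.

Call a square class $\alpha$ *even* at a finite prime if its valuation there is even. Call it *unramified* there if adjoining $\sqrt\alpha$ gives an extension, possibly trivial, that is unramified at that prime. For finite $v$, let $M_{1,v}$ (resp. $M_{2,v}$) consist of the classes in $H_v$ that are unramified (resp. even) at all $w\mid v$. Put
$$M_i=\{\alpha\in H:\ \operatorname{sgn}\alpha\in V,\ \ \alpha_v\in M_{i,v}\text{ for all finite }v\}.$$
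Following [YY], $E$ is *lower nice* at $v$ if $M_{1,v}\subset W_v$, *upper nice* at $v$ if $W_v\subset M_{2,v}$, and *nice* at $v$ if both hold.

### Results

**Theorem A** (Yoo–Yu [YY, Theorems 1.4 and 1.6]). *Let $n=\dim C_L^\infty[2]-\dim C_K^+[2]$. Then*
$$\dim M_1=n,\qquad \dim M_2=n+[K:\mathbb Q].$$
*If $E$ is lower nice at all finite primes, then $\dim\mathrm{Sel}_2(E/K)\ge n$. If $E$ is upper nice at all finite primes, then $\dim\mathrm{Sel}_2(E/K)\le n+[K:\mathbb Q]$.*

Let $E_0(K_v)$ be the group of points with nonsingular reduction on a minimal model, and let $c_v=[E(K_v):E_0(K_v)]$ be the Tamagawa number.

**Theorem B.** *Let $v$ be any finite prime of $K$.*

1. *$E$ is lower nice at $v$ if and only if it is upper nice at $v$.*
2. *If $c_v$ is odd, then $E$ is nice at $v$. In particular, this holds if $E$ has good reduction, or multiplicative reduction with $v(D)$ odd.*
3. *Suppose $E$ has multiplicative reduction at $v$, and let $m$ be the valuation of the minimal discriminant. Then $E$ fails to be nice at $v$ exactly when both of the following hold:*
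   - *$D$ is unramified at $v$;*
   - *the reduction is split, or $m\equiv2\pmod 4$.*

### Previous work and what is new

Brumer and Kramer [BK] bounded 2-Selmer ranks from above using the class group of $L$; see also Schaefer [S1]. Li [Li] proved two-sided bounds for $K=\mathbb Q$ and $D$ negative and squarefree. Barrera Salazar, Pacetti and Tornaría [BPT1] introduced the sign conditions above and treated fields $K$ of odd narrow class number. Yoo and Yu removed that hypothesis. There are analogues, under hypotheses of their own, for hyperelliptic [BPT2] and superelliptic [W] Jacobians.

The simplest earlier proof of Theorem A that I know is the one in [YY], which follows the strategy of [BPT1]. Most of its work is the count of $M_2$. It maps both $M_2$ and $C_L^\infty[2]$ to the ordinary class group, and compares the two kernels and the two images by tracking signatures of units. This takes four steps and ten auxiliary lemmas and propositions.

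**The simplification is to count before imposing the norm condition, and to do so directly in $C(k,X)$.** One exact sequence, valid for every pair $(k,X)$, then replaces those ten statements. Neither the ordinary class group nor the group of unit signatures appears, and no heavier tool is substituted for them.

The ingredients are classical. For $X$ trivial or the full sign group, Lemma 1 below goes back to Hecke; see [Le, Theorem 2.2]. The splitting of the norm in odd degree appears in [S1], [Le] and [YY]. Our count of $M_1$ is a shortened form of the one in [YY].

Theorem B(2) is due to [BK] for odd $v$, and for good reduction over unramified extensions of $\mathbb Q_2$. For general even $v$, [YY, Theorem 1.11] treats three cases separately: ordinary reduction, supersingular reduction under extra conditions on $v(2)$ and $v(a_1)$, and multiplicative reduction with $v(D)$ odd. Yoo and Yu ask whether the extra conditions are needed. Theorem B shows that none is needed in the supersingular case, and gives the exact condition in the multiplicative case. Part (1) also removes the need to construct local points for the lower bound, as is done in [BPT1] and [YY].

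Section 2 is a complete proof of Theorem A. Section 3 proves Theorem B.

## 2. Proof of Theorem A

Let $k$ be a number field and $X\subset\{\pm1\}^{r_1(k)}$ a subgroup. Let $X^\perp$ be its orthogonal complement for the pairing $\langle s,t\rangle=(-1)^{\#\{i\,:\,s_i=t_i=-1\}}$. Define
$$\begin{aligned}
U(k,X)&=\{\alpha\in\mathrm{Sq}(k):\ \alpha\text{ is unramified at all finite primes},\ \operatorname{sgn}\alpha\in X^\perp\},\\
S(k,X)&=\{\alpha\in\mathrm{Sq}(k):\ \alpha\text{ is even at all finite primes},\ \operatorname{sgn}\alpha\in X\}.
\end{aligned}$$

**Lemma 1.** *Let $\rho=\dim C(k,X)[2]$. Then*
$$\dim U(k,X)=\rho,\qquad \dim S(k,X)=\rho+r_2(k)+\dim X .$$

*Proof.* By class field theory [N, Ch. VI], sending $\alpha$ to the Artin character $\chi_\alpha$ of $k(\sqrt\alpha)/k$ identifies the square classes unramified at all finite primes with $\operatorname{Hom}(C_k^+,\pm1)$. Moreover, $\chi_\alpha((\beta))=\langle\operatorname{sgn}\alpha,\operatorname{sgn}\beta\rangle$ for $\beta\in k^\times$. So $\chi_\alpha$ factors through $C(k,X)$ exactly when $\operatorname{sgn}\alpha\in X^\perp$. This gives the first formula.

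For the second, put
$$G=\operatorname{sgn}^{-1}(X),\qquad B=G\cap\mathcal O_k^\times,\qquad R=\{\alpha\in G:(\alpha)=\mathfrak a^2\text{ for some fractional ideal }\mathfrak a\}.$$
Then $G^2\subset k^{\times2}\subset R$ and $S(k,X)=R/k^{\times2}$. The map $\alpha\mapsto[\mathfrak a]$ sends $R$ onto $C(k,X)[2]$ with kernel $BG^2$, by the definition of $C(k,X)$. Since $B\cap G^2=B^2$, we get an exact sequence
$$1\longrightarrow B/B^2\longrightarrow R/G^2\longrightarrow C(k,X)[2]\longrightarrow1 .$$
Let $\varepsilon=|G\cap\{\pm1\}|=|B[2]|$. The group $B$ has finite index in $\mathcal O_k^\times$, so it has rank $r_1+r_2-1$ by Dirichlet's theorem. Hence
$$[R:G^2]=\varepsilon\,2^{r_1+r_2-1}\,2^\rho .$$
Squaring identifies $k^\times/\{\pm1\}G$ with $k^{\times2}/G^2$, and $[k^\times:G]=2^{r_1}/|X|$. Hence
$$[k^{\times2}:G^2]=\varepsilon\,2^{r_1-1}/|X| .$$
Dividing gives $|S(k,X)|=2^{\rho+r_2}|X|$. ∎

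*Proof of Theorem A.* We claim that the norm and the inclusion $K\subset L$ induce maps
$$U(L,V)\rightleftarrows U(K,1),\qquad S(L,V)\rightleftarrows S(K,1),$$
and that the kernels of the two norm maps are $M_1$ and $M_2$.

At a finite prime $v$, norm and inclusion clearly preserve evenness. They also preserve unramifiedness. Indeed, let $K_v^{\rm nr}$ be the maximal unramified extension of $K_v$. A class in $\mathrm{Sq}(K_v)$ or $\mathrm{Sq}(L_v)$ is unramified exactly when it becomes a square after tensoring with $K_v^{\rm nr}$, and both maps take squares to squares.

At a real place $v$, the sign of $N\alpha$ is the product of the signs of $\alpha$ above $v$. The group $V^\perp$ is defined by the condition $s_2=s_3$ at each $v$ with three real roots. So $V^\perp$ contains the signs of all elements of $K^\times$, and
$$\operatorname{sgn}\alpha\in V\iff \operatorname{sgn}\alpha\in V^\perp\ \text{ and }\ N\alpha\text{ is totally positive}.$$
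Since $U(K,1)$ imposes no sign condition and $S(K,1)$ imposes total positivity, all four maps are defined. The equivalence also shows that the conditions $\operatorname{sgn}\alpha\in V$ and $\operatorname{sgn}\alpha\in V^\perp$ agree on $H$. This proves the claim.

Both norm maps are onto, because $N\beta=\beta^3\equiv\beta$ modulo squares for $\beta\in K^\times$. Lemma 1 therefore gives
$$\dim M_1=n,\qquad \dim M_2=n+r_2(L)-r_2(K)+\dim V .$$
Suppose $K$ has $a$ real places at which $F$ has one real root, $b$ at which it has three, and $c$ complex places. Then
$$r_2(L)-r_2(K)+\dim V=(a+3c)-c+b=[K:\mathbb Q].$$

Finally, $W_v=V_v$ at real places and $H_v=1$ at complex places. So lower niceness at all finite primes gives $M_1\subset\mathrm{Sel}_2(E/K)$, and upper niceness at all finite primes gives $\mathrm{Sel}_2(E/K)\subset M_2$. ∎

## 3. Proof of Theorem B

Fix a finite prime $v$, and let $\mathcal O_v$ be the ring of integers of $K_v$.

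### 3.1. Lower and upper niceness are equivalent

We use these standard facts about a finite extension $k$ of $\mathbb Q_p$ with ring of integers $\mathcal O$.

- The Hilbert symbol $(\ ,\ )_k$ is a nondegenerate symmetric bilinear pairing on $\mathrm{Sq}(k)$, with $(z,1-z)_k=(z,-z)_k=1$. The unramified classes and the even classes are orthogonal complements. For $k'/k$ finite and $z\in k^\times$, one has $(\alpha,z)_{k'}=(N_{k'/k}\alpha,z)_k$. See [Se, Ch. XIV].
- $|\mathrm{Sq}(k)|=4[\mathcal O:2\mathcal O]$ and $|E(k)/2E(k)|=|E(k)[2]|\cdot[\mathcal O:2\mathcal O]$. These hold because $\mathcal O^\times$ and $E(k)$ have finite-index subgroups isomorphic to $\mathcal O$; see [Si1, VII.6.3] for $E(k)$.

Give $\mathrm{Sq}(L_v)$ the nondegenerate pairing $(\alpha,\beta)=\prod_{w\mid v}(\alpha_w,\beta_w)_{L_w}$. Since the degree is odd, $\mathrm{Sq}(L_v)=\mathrm{Sq}(K_v)\oplus H_v$. This sum is orthogonal by the norm formula, so the pairing is nondegenerate on $H_v$. We show that, inside $H_v$,
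$$M_{1,v}^\perp=M_{2,v}\qquad\text{and}\qquad W_v^\perp=W_v .$$
Part (1) then follows by taking orthogonal complements.

The orthogonal projection onto $H_v$ is $\alpha\mapsto\alpha N\alpha$. It preserves unramifiedness, as shown in Section 2. So an element of $H_v$ is orthogonal to $M_{1,v}$ exactly when it is orthogonal to all unramified classes, that is, when it is even. This is the first equality.

The second is a known case of Tate local duality, but it has a short direct proof. Represent any two elements of $W_v$ as $\alpha=x_1-\theta$ and $\beta=x_2-\theta$, with $x_i\in K_v$ and $d=x_1-x_2\neq0$. Then $\alpha/d+(-\beta/d)=1$. Since $\alpha$ and $\beta$ are orthogonal to $K_v^\times$,
$$1=(\alpha/d,-\beta/d)=(\alpha,\beta)(d,-d)=(\alpha,\beta).$$
Thus $W_v\subset W_v^\perp$. Let $t$ be the number of primes above $v$, and let $\kappa=[\mathcal O_v:2\mathcal O_v]$. Then $|W_v|=2^{t-1}\kappa$ and $|H_v|=4^t\kappa^3/(4\kappa)=|W_v|^2$. So $W_v=W_v^\perp$. ∎

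### 3.2. Odd Tamagawa numbers

**Lemma 2.** *Let $k$ be a finite extension of $\mathbb Q_p$ with valuation $w$. Consider an elliptic curve over $k$ given by an integral Weierstrass equation, not necessarily minimal. Let $T$ be a $k$-point of order 2, and let $P\ne O,T$ be a $k$-point. If at least one of $P,T$ has nonsingular reduction, then $w(x(P)-x(T))$ is even.*

*Proof.* Write the equation as $y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6$. A non-integral affine point has $w(x)=-2h$ and $w(y)=-3h$ for some integer $h>0$.

If $T$ is such a point, pass to the coordinates $(\pi^{2h}x,\pi^{3h}y)$, where $\pi$ is a uniformizer. This does not change the parity in question. The new equation is integral and reduces to $y^2=x^3$. Now $T$ has unit coordinates, so it has nonsingular reduction, and the hypothesis still holds.

We may therefore assume that $T$ is integral, and translate it to $(0,0)$. Then $a_6=0$, and $a_3=0$ because $T=-T$. So $P=(x,y)$ satisfies
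$$y^2=x\,(x^2+a_2x+a_4-a_1y),\qquad x\neq0 .$$
If $w(x)\le0$, then $w(x)$ is even. If $w(x)>0$, then $w(y)>0$, so both $P$ and $T$ reduce to $(0,0)$. By hypothesis this point is nonsingular, which means that $a_4$ is a unit. The bracket is then a unit, and $w(x)=2w(y)$. ∎

*Proof of part (2).* Suppose $c_v$ is odd. Then $P$ and $c_vP$ have the same class in $E(K_v)/2E(K_v)$, so every class contains a point $P\in E_0(K_v)$. We may take $2P\ne O$, since $2E_0(K_v)$ is infinite.

For each $w\mid v$, apply Lemma 2 to a minimal equation of $E/K_v$, viewed over $L_w$, with $T$ the point corresponding to $(\theta_w,0)$. A change of Weierstrass equation multiplies differences of $x$-coordinates by a square. So $\delta_v(P)$ is even at $w$. Thus $E$ is upper nice, and it is nice by part (1).

For good reduction, $c_v=1$. For multiplicative reduction, $c_v$ divides the valuation $m$ of the minimal discriminant [Si2, IV.9]. Also $m\equiv v(16D)\equiv v(D)\pmod2$, so $c_v$ is odd when $v(D)$ is odd. ∎

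Part (2) can also be deduced from part (1) and the known description of unramified cohomology by component groups [M, I.3.8]; compare [S1]. Lemma 2 avoids that theory.

**Remark.** The other criteria in [YY, Propositions 1.8 and 1.9], which come from [BPT1], also follow quickly, since only upper niceness needs checking.

If $L_v$ is a field, its residue degree over $K_v$ is odd, so $M_{2,v}=H_v$.

Suppose instead that $\mathcal O_v[\theta]$ is the maximal order of $L_v$. By the discriminant–index formula, this holds when $v(D)\le1$. Let $(x_0,y_0)\in E(K_v)$ with $y_0\ne0$. If $v(x_0)<0$, then $w(x_0-\theta)=w(x_0)$ is even. Otherwise
$$\prod_{w\mid v}\mathcal O_w/(x_0-\theta)\cong\mathcal O_v/(F(x_0))=\mathcal O_v/(y_0^2).$$
The right side is zero or a local ring of even length. So at most one $w(x_0-\theta)$ is nonzero, and that one is even.

### 3.3. Multiplicative reduction

We use Tate's uniformization [Si2, Ch. V]. Let $K'=K_v$ in the split case, and let $K'$ be the unramified quadratic extension of $K_v$ otherwise. Over $K'$, the curve $E$ is a Tate curve with parameter $q\in K_v^\times$, where $v(q)=m$. Thus $E(K')=K'^\times/q^{\mathbb Z}$, and the valuation identifies $E(K')/E_0(K')$ with $\mathbb Z/m$.

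The Tate curve has discriminant $q\prod_{i\geq1}(1-q^i)^{24}$, and quadratic twisting changes discriminants by squares. So $q=D$ in $\mathrm{Sq}(K_v)$. The points of order 2 are $-1$ and $\pm\sqrt q$, which gives
$$L\otimes_KK'\cong K'\times K'[z]/(z^2-q).$$

The component of the Kummer class of $P$ at a point $T$ of order 2 corresponds to the quadratic character $\sigma\mapsto e_2(\sigma Q-Q,T)$, where $2Q=P$ and $e_2$ is the Weil pairing [S2, Theorem 2.3]. If $P$ is represented by $u\in K'^\times$, take $Q=\sqrt u$. Since $e_2(-1,-1)=1$ and $e_2(-1,\pm\sqrt q)=-1$, the Kummer class of $P$ over $K'$ is $(1,u)$.

Let $e$ be the ramification index of $K_v(\sqrt D)/K_v$. Unramified base change preserves valuations. So for $P\in E(K_v)$,
$$\delta_v(P)\in M_{2,v}\iff e\cdot v(u)\text{ is even}.$$

If $e=2$, then $E$ is upper nice. Suppose $e=1$, so that $m$ is even. In the split case $u$ can be a uniformizer, so $E$ is not upper nice. In the nonsplit case $c_v=2$ [Si2, IV.9], so $v(u)$ takes exactly the values $0$ and $m/2$ modulo $m$. Then $E$ is upper nice exactly when $4\mid m$. Together with part (1), this proves part (3). ∎

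**Example.** Take $K=\mathbb Q$ and the irreducible cubic $F=x^3+x^2-256$. The curve has the model $y^2+xy=x^3-4$, with split multiplicative reduction at 2 and $m=2$. The point $(16,64)$ lies on $y^2=F(x)$, and
$$F(16+z)=z^3+49z^2+800z+4096 .$$
By the Newton polygon, $F$ splits over $\mathbb Q_2$ and the components of $16-\theta$ have valuations $0,5,7$. So $E$ is not nice at 2.
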